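# Recognizability and synchronicity of deterministic ω-rational relations are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether a deterministic multitape parity automaton defines an ω-recognizable relation. For every fixed number of tapes, the algorithm runs in deterministic polynomial time. We also show that it is decidable whether such an automaton defines an ω-automatic relation, in polynomial time for two tapes. Both problems were left open by Löding and Spinrath and by Bergsträßer and Ganardi. Over finite words, we improve the recognizability test for deterministic rational relations of fixed arity from randomized exponential time to polynomial time.

## 1. Introduction

A relation on finite or infinite words is *recognizable* if it is a finite union of products of regular or ω-regular languages. It is *synchronous*, or *automatic*, if it is accepted by an automaton whose heads move in lockstep. It is *deterministic rational* if it is accepted by a deterministic automaton whose heads move independently. Each class is strictly contained in the next.

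### Previous results

Löding and Spinrath [LS] proved that recognizability of synchronous relations over infinite words is decidable in doubly exponential time. Bergsträßer and Ganardi [BG] showed that this problem is NL-complete for deterministic parity automata and PSPACE-complete for nondeterministic Büchi automata.

For deterministic rational relations over finite words, recognizability is decidable by Carton, Choffrut and Grigorieff [CCG]. The best known bounds are P for arity 2 and coREXP for each fixed arity greater than 2 [BG]. Synchronicity of these relations is also decidable [BG].

For deterministic rational relations over infinite words, the decidability of both recognizability and synchronicity is listed as open in [LS, Figure 1] and [BG, Figure 1]. I know of no later solution. One obstacle is that the finite-word algorithms rely on equivalence tests, whereas equivalence of deterministic two-tape Büchi automata is undecidable [LS].

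### New results

**Theorem A.** Given a deterministic $k$-tape parity automaton, it is decidable whether its relation is recognizable. For every fixed $k$, the decision takes deterministic polynomial time. If the relation is recognizable, a representation as a finite union of products is computable.

**Theorem B.** Given a deterministic $k$-tape parity automaton, it is decidable whether its relation is synchronous. For $k=2$, the decision takes polynomial time.

**Theorem C.** For every fixed $k$, recognizability of $k$-ary deterministic rational relations over finite words is decidable in deterministic polynomial time.

Theorem A extends the recognizability theorem of [LS] from synchronous to all deterministic rational relations. For nondeterministic automata, these problems are undecidable (see [LS]).

The core of the paper is Theorem 7. It characterizes recognizability by a graph condition on the automaton together with recognizability of one associated relation over finite words. Theorem C decides the latter condition.

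## 2. Preliminaries

Fix disjoint alphabets $\Sigma_1,\dots,\Sigma_k$, and put $M=\prod_i\Sigma_i^*$ and $X=\prod_i\Sigma_i^\omega$. We identify a word over $\Sigma_i$ with the element of $M$ that is empty on the other tapes.

A *deterministic $k$-tape parity automaton* $\mathcal A$ has a finite set of states, all reachable from an initial state $q_0$. Each state $q$ has a priority, a tape $\tau(q)$, and exactly one outgoing edge for each letter of $\Sigma_{\tau(q)}$. Finite paths have labels in $M$. Each $x\in X$ determines an infinite run from each state. The run accepts if the largest priority occurring infinitely often is even.

We do not require a run to read every tape infinitely often. The model of [LS] does require this, and reduces to ours in polynomial time. First remove ε-transitions and add a rejecting sink. Then add a counter that waits cyclically for a letter on each tape. When it completes a round, emit $2$ plus the largest priority of that round. At all other times emit $1$.

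Let $f_q:X\to\{0,1\}$ indicate acceptance from $q$, and let $f=f_{q_0}$. We identify relations with their indicator functions. The *residual* of $g$ by $m\in M$ is given by $(g\cdot m)(x)=g(mx)$. Words on different tapes act in a commuting way. A path from $p$ to $q$ with label $m$ gives $f_p\cdot m=f_q$.

Besides standard facts about ω-regular languages, we use the following results.

- **(E1)** A rational relation over finite words, or a synchronous relation over infinite words, is recognizable if and only if, for each tape, fixing the word on that tape yields only finitely many different sections [BG, Proposition 1; see also CCG, LS].
- **(E2)** A subset of $M$ is recognizable if and only if it has finitely many residuals (Mezei's theorem; see [Be]).
- **(E3)** For fixed $k$, equivalence of $\mathbb Q$-weighted $k$-tape automata over finite words is decidable in deterministic polynomial time [ACM, Theorem 2].
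- **(E4)** The power series ring $\mathbb Q\langle\langle M\rangle\rangle$ embeds in a division ring. Indeed, order the product of the free groups on the $\Sigma_i$ by total degree, breaking ties by a bi-invariant order. Then $M$ is well ordered, and the series with well-ordered support form a division ring [Ne].
- **(E5)** The minimal ideal of a finite monoid $S$ contains an idempotent $e$, and $eSe$ is a group with identity $e$.

**Lemma 1.** Let $\equiv$ be an equivalence of finite index on the residuals of $f$, compatible with the action of $M$. If a residual $g$ satisfies $g\cdot\ell=g$, then there is $N\ge1$ with $g\cdot\ell_i^N\equiv g$ for all $i$.

*Proof.* Choose $N$ such that each $\ell_i^N$ acts idempotently on the classes. Then $g\cdot\ell_i^N=g\cdot\ell^N\ell_i^N\equiv g\cdot\ell^N=g$. ∎

## 3. Finite words: proof of Theorem C

Consider a deterministic $k$-tape automaton over finite words with $n$ states. Treat endmarkers as ordinary letters, since appending them does not affect recognizability. Each tuple has at most one accepting path. By (E1) and symmetry, it suffices to decide whether fixing the first word yields finitely many sections.

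Let $\alpha,\beta$ be the indicator vectors of the initial and final states. Let $\mu(a)$ be the $0/1$ transition matrix of a letter $a$. Over the ring $\mathbb S=\mathbb Q\langle\langle\Sigma_2^*\times\dots\times\Sigma_k^*\rangle\rangle$, put

$$W=\sum_{j\ge0}\Big(\sum_{a\notin\Sigma_1}\mu(a)\,a\Big)^j,\qquad \nu(a)=W\mu(a)\quad(a\in\Sigma_1).$$

Extend $\mu$ and $\nu$ to algebra homomorphisms on $F=\mathbb Q\langle\Sigma_1\rangle$, and set $\varphi(p)=\alpha\nu(p)W\beta$.

For a word $u$, the series $\varphi(u)$ is the characteristic series of the section at $u$. In a finite-dimensional space of series, finitely many coefficients determine each element. Hence there are finitely many sections if and only if $\dim_{\mathbb Q}\varphi(F)<\infty$.

Let $\mathfrak a\subseteq F$ be the kernel of $\mu$. By breadth-first search, find a set $\mathcal B\ni\varepsilon$ of words whose images form a basis of $\mu(F)$. There are at most $n^2$ of them, each of length less than $n^2$. For $b\in\mathcal B$ and $a\in\Sigma_1$, compute the unique element of $\mathfrak a$ of the form

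$$ba-\sum_{b'\in\mathcal B}c_{b'}b'.$$

Let $\mathcal G$ be the set of these elements. Induction on word length gives $F=\operatorname{span}\mathcal B+\sum_{g\in\mathcal G}gF$. Since $\mathfrak a\cap\operatorname{span}\mathcal B=0$, we get $\mathfrak a=\sum_g gF$. As $\mathfrak a$ is a two-sided ideal,

$$\mathfrak a^{j+1}=\sum_{g\in\mathcal G}g\,\mathfrak a^j\qquad(\mathfrak a^0=F).\tag{1}$$

**Lemma 2.** The space $\varphi(F)$ is finite-dimensional if and only if $\varphi(\mathfrak a^n)=0$.

*Proof.* By (1), $\mathfrak a/\mathfrak a^{j+1}$ is a linear image of $(F/\mathfrak a^j)^{\mathcal G}$. By induction, every $\mathfrak a^j$ has finite codimension. This proves the "if" direction.

Conversely, suppose that $\varphi(F)$ is finite-dimensional. Choose $d\ge n$ such that its elements are determined by their terms of degree less than $d$. The constant term of $\nu(p)$ is $\mu(p)$, so series in $\varphi(\mathfrak a^d)$ have no terms of degree less than $d$. Thus $\varphi(\mathfrak a^d)=0$.

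Following the method of Harju and Karhumäki [HK], embed $\mathbb S$ in a division ring $\mathbb D$ by (E4). Let $V_j\subseteq\mathbb D^n$ be the left span of the rows in $\alpha\nu(\mathfrak a^j)$. These spaces decrease, and $V_{j+1}$ is the span of $V_j\nu(\mathfrak a)$. The chain is therefore constant after its first repetition, so $V_n=V_d$. Since $V_dW\beta=0$, we obtain $\varphi(\mathfrak a^n)=0$. ∎

By (1), we must test whether $\varphi(g_1\cdots g_nw)=0$ for all $g_j\in\mathcal G$ and $w\in\Sigma_1^*$. Build a weighted automaton whose first alphabet is the disjoint union of $\mathcal G$ and $\Sigma_1$. Its states are triples $(q,j,v)$, where $0\le j\le n$ and $v$ is a suffix of a word occurring in an element of $\mathcal G$. It starts in $(q_0,0,\varepsilon)$.

- If $v=\varepsilon$ and $j<n$, it reads some $g\in\mathcal G$ and moves to $(q,j+1,u)$. The weight is the coefficient of $u$ in $g$.
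- If $v\ne\varepsilon$, it simulates the original automaton, taking first-tape letters silently from $v$.
- If $v=\varepsilon$ and $j=n$, it simulates the original automaton, including acceptance.

Silent moves shorten $v$, so they can be eliminated in polynomial time. The weight of $(g_1\cdots g_nw,m)$ is the coefficient of $m$ in $\varphi(g_1\cdots g_nw)$. The automaton has polynomial bit size, and (E3) tests whether it is zero. This proves Theorem C. ∎

## 4. A characterization of recognizability

### Sources and components

A *source* for tape $i$ is a finite graph $H$ with edges labelled in $\Sigma_i$, in which every vertex has an outgoing edge. Write $L(H,h)$ and $L^\omega(H,h)$ for the sets of labels of finite and infinite paths from $h$. By König's lemma, an infinite word is in $L^\omega(H,h)$ if and only if all its prefixes are in $L(H,h)$. Put $\operatorname{Fac}(H)=\bigcup_hL(H,h)$.

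For a tuple $H=(H_1,\dots,H_k)$ of sources, the graph $\mathcal A\otimes H$ has vertices $(q;h_1,\dots,h_k)$. An edge moves $q$ and $h_{\tau(q)}$ along edges with the same letter and leaves the other coordinates unchanged. A vertex inherits its tape and priority from $q$.

A nonempty vertex set $B$ of $\mathcal A$, or of such a product, is *strongly connected* if any two of its vertices, equal or not, are joined by a nonempty path inside $B$. We use the following notation and terms.

- $\operatorname{tp}(B)$ is the set of tapes of its vertices.
- $\operatorname{val}(B)$ is $1$ if its largest priority is even, and $0$ otherwise.
- $B$ is *$I$-closed* if every edge from a vertex of $B$ with tape in $I$ ends in $B$.
- A *bottom set* is a strongly connected set that no edge leaves.

**Lemma 3.** Let $B\subseteq\mathcal A\otimes H$ be strongly connected and $I$-closed, with $I\subseteq\operatorname{tp}(B)$. Let $(q;h)\in B$, and let $\gamma_i$ be a finite path of $H_i$ from $h_i$ for each $i\in I$. Then some path in $B$ from $(q;h)$ has a projection to $H_i$ beginning with $\gamma_i$ for all $i\in I$.

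*Proof.* While some $\gamma_i$ is unfinished, take a shortest path in $B$ to a vertex whose tape has an unfinished path. This moves no unfinished coordinate. Then take the next prescribed edge, which stays in $B$ by closedness. ∎

A *component* is a strongly connected set that is maximal among those with the same tape set and the same largest priority. The use of such sets to analyse ω-automata goes back to Wagner [Wa].

Every strongly connected $B$ lies in a unique component $\langle B\rangle$ with the same tape set and largest priority. If $B\subseteq K$ for a component $K$, then $\langle B\rangle\subseteq K$. A graph with $s$ vertices has at most $2^ks$ components. They are computed by restricting tapes and priorities and taking maximal strongly connected sets.

For a component $C$ and $i\in\operatorname{tp}(C)$, define a source $C_i$ on the vertex set $C$. It has an $a$-edge from $p$ to $p'$ if some path from $p$ to $p'$ inside $C$ has tape-$i$ label $a$. This source is strongly connected. A nonempty word labels a path from $p$ to $p'$ in $C_i$ exactly when it is the tape-$i$ label of such a path in $C$.

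For $i\notin\operatorname{tp}(C)$, let $C_i$ have a single vertex with a loop for every letter. Any $p\in C$ serves as a name for that vertex.

### Consistency

For a component $C$ of $\mathcal A$, put $P_C=\mathcal A\otimes(C_1,\dots,C_k)$. Its *diagonal* vertices are $(p;p,\dots,p)$ for $p\in C$. They are mutually reachable, by following paths in $C$ that read every tape of $C$.

**Definition.** $\mathcal A$ is *consistent* if, for every component $C$, every strongly connected $\operatorname{tp}(C)$-closed set $B\subseteq P_C$ reachable from the diagonal satisfies $\operatorname{val}(B)=\operatorname{val}(C)$.

For example, the natural automaton for "$x_1$ and $x_2$ agree at almost all positions" is inconsistent. Its accepting component reads equal letters, but the projections of that component can produce mismatches forever when run independently.

**Lemma 4.** Consistency is decidable, in polynomial time for fixed $k$.

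*Proof.* We use the end-component algorithm from probabilistic verification (cf. [CY]). Fix $C$ and a priority $c$ of the wrong parity. Start with the vertices of $P_C$ that are reachable from the diagonal and have priority at most $c$. Repeatedly delete:

- vertices on no remaining cycle;
- vertices with tape in $\operatorname{tp}(C)$ that have a $P_C$-successor outside their current maximal strongly connected set.

No vertex of a strongly connected $\operatorname{tp}(C)$-closed subset of the initial set is ever deleted. The maximal strongly connected sets that remain are $\operatorname{tp}(C)$-closed. So a violation with largest priority $c$ exists exactly when a vertex of priority $c$ remains. ∎

**Lemma 5.** If $f$ is recognizable, then $\mathcal A$ is consistent.

*Proof.* Fix a component $C$, a state $p\in C$, and a tape $i\in I=\operatorname{tp}(C)$. Write $y\approx y'$ if exchanging $y$ and $y'$ on tape $i$ never changes $f_p$. As $f_p$ is recognizable, transition profiles of Büchi automata give a morphism $\eta$ to a finite monoid such that

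$$u_0u_1\cdots\approx u_0'u_1'\cdots$$

whenever the factors are nonempty and $\eta(u_j)=\eta(u_j')$ for all $j$.

Let $\Lambda_i$ be the monoid of labels of loops at $p$ in $C_i$. Choose a nonempty $w_i=w\in\Lambda_i$ such that $e=\eta(w)$ is an idempotent in the minimal ideal of $\eta(\Lambda_i)$. Since $f$ has finitely many residuals, Lemma 1 lets us replace $w$ by a power with $f_p\cdot w=f_p$.

We claim that

$$y\approx w_i^\omega\quad\text{for all }y\in(\Lambda_iw_i)^\omega.\tag{2}$$

Write $y=u_0wu_1w\cdots$ with $u_j\in\Lambda_i$. Then

$$y\approx wy\approx(wu_0w)(wu_1w)\cdots.$$

The images of these factors lie in the group $e\,\eta(\Lambda_i)\,e$. Some partial product recurs infinitely often. So the last word factors as $vv_1v_2\cdots$, with $\eta(v)$ in the group and all $\eta(v_j)=e$. If $\eta(v)^N=e$, this word is equivalent to $v(v^N)^\omega=(v^N)^\omega\approx w^\omega$. This proves (2).

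Now let $B$ be as in the definition of consistency. Take a path from $(p;p,\dots,p)$ into $B$, and continue inside $B$ by alternating two tasks:

1. Visit every vertex of $B$.
2. Using Lemma 3, make each coordinate $i\in I\cap\operatorname{tp}(B)$ return to $p$ and traverse a loop labelled $w_i$.

Extend each finite tape label of this infinite path to an infinite word. For a tape $i\in I$, do so by returning to $p$ in $C_i$ and appending $w_i^\omega$. We obtain $y\in X$ with $f_p(y)=\operatorname{val}(B)$ and $y_i\in(\Lambda_iw_i)^\omega$ for all $i\in I$.

Next take a path from $p$ in $C$ that cyclically repeats a loop through all of $C$ and, for each $i\in I$, a loop with tape-$i$ label $w_i$. Let $y'$ consist of its labels on $I$ and agree with $y$ elsewhere. Then $f_p(y')=\operatorname{val}(C)$. Applying (2) one tape at a time gives $f_p(y)=f_p(y')$. ∎

### Rectangular components and test sets

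For a component $C$ of $\mathcal A$ and $p\in C$, put $\operatorname{Box}_C(p)=\prod_iL^\omega(C_i,p)$. Call $C$ *rectangular* if every path from $p$ to $p'$ in $C$, with label $m$, satisfies

$$L(C_i,p')=m_i^{-1}L(C_i,p)\quad\text{for all }i.\tag{3}$$

In that case, the run from $p$ on any tuple in $\operatorname{Box}_C(p)$ stays in $C$. Indeed, the first letter it reads lies in $L(C_{\tau(p)},p)$, so its first edge stays in $C$. By (3), the remaining input lies in the box of the new state.

**Lemma 6.** Let $E$ be a component of $\mathcal A$ or of some $P_K$, and let $e\in E$. One can compute a loop at $e$ in $E$ that visits all of $E$ and whose label $\sigma=\sigma(E,e)$ has the following property. For every $i\in\operatorname{tp}(E)$, rectangular component $C$, state $r\in C$ and word $w$,

$$w\sigma_i\in L(C_i,r)\quad\Longrightarrow\quad w\sigma_iL(E_i,e)\subseteq L(C_i,r).\tag{4}$$

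The computation takes polynomial time for fixed $k$.

*Proof.* For each component $C$ of $\mathcal A$, prune $C_i$ by keeping one edge for each vertex and available letter. Let $D_i$ be the disjoint union of these partial deterministic automata. If $C$ is rectangular, (3) shows that pruning preserves every $L(C_i,r)$.

Start with any polynomial-length loop through all of $E$, with label $\sigma$. Suppose that for some $i\in\operatorname{tp}(E)$ and state $d$ of $D_i$, the state $d\sigma_i$ is defined but cannot read all of $L(E_i,e)$. A search in the product of $E$ and $D_i$ finds a polynomial-length loop at $e$ whose tape-$i$ label it cannot read. Append this loop.

Now $d\sigma_i$ is undefined, and it remains so. Each pair $(i,d)$ is therefore treated at most once. At termination, (4) follows by taking $d=rw$. ∎

A *test set* is a tuple $T=(T_1,\dots,T_k)$ of finite nonempty sets $T_i\subseteq\Sigma_i^+$. A *$T$-tuple* has the form $(u_it_i^\omega)_i$ with $t_i\in T_i$. For residuals $g,g'$ of $f$, write $g\equiv_Tg'$ if they agree on all $T$-tuples. This equivalence is compatible with the action of $M$.

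Define the test set $T(\mathcal A)$ as follows. On tape $i$, it contains one arbitrary letter and all nonempty words $\sigma(E,e)_i$ from Lemma 6. For fixed $k$, it is computable in polynomial time.

**Theorem 7.** The relation $f$ is recognizable if and only if $\mathcal A$ is consistent and $\equiv_{T(\mathcal A)}$ has finite index.

Necessity follows from Lemma 5 and the fact that a recognizable relation has finitely many residuals.

## 5. Sufficiency in Theorem 7

Assume that $\mathcal A$ is consistent and that ${\equiv}={\equiv_{T(\mathcal A)}}$ has finite index. By Lemma 1:

> **(R)** If $C$ is a component of $\mathcal A$, $p\in C$ and $i\in\operatorname{tp}(C)$, then every finite path from $p$ in $C_i$ extends to a loop at $p$ whose label fixes the class of $f_p$.

For residuals $g,g'$ and tuples $x,x'$, write $(g,x)\sim(g',x')$ if there are $m,m'\in M$ and $t\in X$ with

$$x=mt,\qquad x'=m't,\qquad g\cdot m\equiv g'\cdot m'.$$

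We may always *advance the cut* by moving a prefix of $t$ into both $m$ and $m'$. In particular, $\sim$ is transitive, and hence an equivalence relation.

Let $\operatorname{Rect}(g,x)$ be the set of rectangular components $C$ such that $(g,x)\sim(f_r,y)$ for some $r\in C$ and $y\in\operatorname{Box}_C(r)$. We show that $\operatorname{Rect}(f,x)$ determines $f(x)$. We first need a fact about sources.

**Lemma 8.** Let $H$ be a strongly connected source and $h$ a vertex. There is $w\in L(H,h)$ such that every word of $\operatorname{Fac}(H)$ with prefix $w$ lies in $L(H,h)$.

*Proof.* There are a word $v\in\operatorname{Fac}(H)$ and a vertex $h'$ such that every word of $\operatorname{Fac}(H)$ with prefix $v$ lies in $L(H,h')$. Otherwise we could extend a word within $\operatorname{Fac}(H)$ so as to leave the prefix-closed sets $L(H,h')$ one after another, although their union is $\operatorname{Fac}(H)$.

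Let $u$ label a path from $h$ to $h'$, and take $w=uv$. If $uvv'\in\operatorname{Fac}(H)$, then $vv'\in\operatorname{Fac}(H)$. Hence $vv'\in L(H,h')$ and $uvv'\in L(H,h)$. ∎

**Lemma 9.** Let $p$ be a state and let $y\in X$ be ultimately periodic on every tape. Then there is $C\in\operatorname{Rect}(f_p,y)$ with $\operatorname{val}(C)=f_p(y)$. If moreover $K$ is rectangular, $p\in K$ and $y\in\operatorname{Box}_K(p)$, we can choose $C\subseteq K$.

*Proof.* Put $b=f_p(y)$. Call a tuple of sources $H$ with a vertex $(q;h)$ of $\mathcal A\otimes H$ *good* if the following hold.

- **(a)** Every bottom set reachable from $(q;h)$ has value $b$.
- **(b)** Every tuple of finite paths from $h_1,\dots,h_k$ extends to a tuple of infinite paths whose label $x$ satisfies $(f_q,x)\sim(f_p,y)$.
- **(c)** If $K$ is given, then $q\in K$ and $L(H_i,h_i)\subseteq L(K_i,q)$ for all $i$.

Initially take $q=p$, and let $H_i$ be a lasso spelling $y_i$. This choice is good. Goodness is preserved along edges of $\mathcal A\otimes H$: for (b), prepend the edge to the given paths, and for (c), use (3).

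*One round.* Move $(q;h)$ into a bottom set $B$. Let $C$ be the component of $\mathcal A$ generated by the states occurring in $B$, and put $I=\operatorname{tp}(B)=\operatorname{tp}(C)$. Then $\operatorname{val}(C)=b$, and $C\subseteq K$ if $K$ is given. Lemma 3 yields

$$L(H_i,h_i)\subseteq L(C_i,q)\qquad(i\in I).\tag{5}$$

Our sources will always be lassos or strongly connected. For $i\in I$, the vertex $h_i$ lies on a cycle. After deleting vertices unreachable from it, $H_i$ is strongly connected, and so $\operatorname{Fac}(H_i)\subseteq\operatorname{Fac}(C_i)$.

If equality holds for all $i\in I$, stop. Otherwise replace $(H_i,h_i)$ by $(C_i,q)$ for all $i\in I$. We check that the result is good.

For (a), take a reachable bottom set and forget its source coordinates outside $I$. This gives a strongly connected $I$-closed subset of $P_C$, reachable from the diagonal. Its value is $b$ by consistency.

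For (b), use (R) to extend the given paths on tapes $i\in I$ to loops whose labels $w_i$ fix the class of $f_q$. Apply the old property (b) with empty paths on $I$ and the given paths elsewhere, obtaining $x$. By (5), $x_i\in L^\omega(C_i,q)$ for $i\in I$. Prefixing each such $x_i$ by $w_i$ gives the required tuple.

Property (c) follows from $C\subseteq K$.

*Termination.* The factor sets never shrink. Each round that does not stop strictly enlarges one of them, and the replacement sources come from a finite family. So the process stops.

*The final component.* Put $\Phi_i=\operatorname{Fac}(H_i)=\operatorname{Fac}(C_i)$ for $i\in I$, and choose $w_i$ for $(H_i,h_i)$ by Lemma 8. Call a path from $q$ in $C$ *long* if its tape-$i$ label begins with $w_i$ for every $i\in I$. Long paths exist by Lemma 3, so every state of $C$ is the end of one.

We claim that a long path with label $m$ and endpoint $r$ satisfies

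$$L(C_i,r)=m_i^{-1}\Phi_i\qquad(i\in I).\tag{6}$$

The inclusion from left to right is clear. For the converse, use induction on word length, simultaneously for all long paths.

Let $av\in m_i^{-1}\Phi_i$, with $a$ a letter. Extend the path inside $C$ to a nearest state of tape $i$, and then take the $a$-edge. On each tape $j\in I$, the resulting label lies in $\Phi_j$ and begins with $w_j$. It therefore lies in $L(H_j,h_j)$. The other tapes are not read. So the path lifts to $\mathcal A\otimes H$ from $(q;h)$, where it stays in $B$. Its endpoint is thus in $C$, and the induction hypothesis applies to $v$. This proves (6).

Equation (6) implies (3), which is trivial for tapes outside $I$. So $C$ is rectangular. Finally, (b) and (5) give $C\in\operatorname{Rect}(f_p,y)$. ∎

**Lemma 10.** Let $x$ be ultimately periodic and $K\in\operatorname{Rect}(f,x)$. Then there is $C\in\operatorname{Rect}(f,x)$ with $C\subseteq K$ and $\operatorname{val}(C)=f(x)$.

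*Proof.* We replace the tail of $x$ by test words, apply Lemma 9, and then restore the tail.

*Step 1: choosing a cut.* Write

$$x=mt,\qquad f\cdot m\equiv f_p\cdot m',\qquad p\in K,\qquad m't\in\operatorname{Box}_K(p).$$

Fix a path from $p$ in each $K_i$ labelled $m_i't_i$. Let $h_i$ denote its vertex at the cut, which moves when we advance the cut.

Let $I$ be the set of tapes read infinitely often by the run from $q_0$ on $x$. On the other tapes, advance the cut beyond everything that this run reads.

From some time on, the run reads only tapes in $I$, and only beyond the cut. Together with the fixed paths, it then defines a path in $P_K$ whose coordinates outside $I$ stay at $h_i$. Let $E$ be the component generated by the vertices that this path visits infinitely often. Then $\operatorname{tp}(E)=I$ and $\operatorname{val}(E)=f(x)$.

Advance the cut on $I$ to the head positions at a time after which the path stays in $E$. Let $e=(q;h)$ be the vertex at that time. Then

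$$f\cdot m=f_q\cdot m^-\tag{7}$$

for some $m^-$ that is empty on $I$.

*Step 2: replacing the tail.* Put $J=I\cup\operatorname{tp}(K)$ and define

$$(G_i,g_i,s_i)=\begin{cases}(E_i,\ e,\ \sigma(E,e)_i)&i\in I,\\ (K_i,\ h_i,\ \sigma(K,h_i)_i)&i\in J\setminus I.\end{cases}$$

In both cases, $s_i$ labels a loop at $g_i$ and $t_i\in L^\omega(G_i,g_i)$. Let $t_i'=s_i^\omega$ for $i\in J$, and $t_i'=t_i$ otherwise.

The run from $q_0$ on $mt'$ reaches $q$ and then repeats the projection of the loop chosen for $(E,e)$. So $f(mt')=f(x)$. Each $s_i$ also labels a loop at $h_i$ in $K_i$, so $m't'\in\operatorname{Box}_K(p)$. Hence the run from $p$ on $m't'$ stays in $K$.

Neither run reads any part of $t_j'$ for $j\notin J$. Changing those components turns $t'$ into a $T(\mathcal A)$-tuple without affecting either run. The definition of $\equiv$ therefore gives

$$f_p(m't')=f(mt')=f(x).$$

By Lemma 9, there is a rectangular $C\subseteq K$ of value $f(x)$ in $\operatorname{Rect}(f_p,m't')=\operatorname{Rect}(f\cdot m,t')$.

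*Step 3: restoring the tail.* There are $r\in C$ and factorizations with

$$t'=ut'',\qquad f\cdot mu\equiv f_r\cdot m'',\qquad m''t''\in\operatorname{Box}_C(r).$$

Advance this cut so that, for each $i\in J$, the word $u_i$ is a power of $s_i$ and $m_i''$ ends with $s_i$.

For each $i\in J$, there is a loop at $g_i$ in $G_i$ with label $v_i$ such that $u_iv_i$ fixes the class of $f\cdot m$:

- If $i\in I$, then $\sigma(E,e)$ fixes $f_q$ and commutes with $m^-$. By (7) and Lemma 1, we can take a power of $s_i$ for $v_i$.
- If $i\in J\setminus I$, then $m_i'u_i$ labels a path from $p$ to $h_i$ in $K_i$. By (R), extend it by a word $v'$ to a loop fixing the class of $f_p$. Take $v_i=v'm_i'$. Then $f_p\cdot m_i'u_iv_i\equiv f_p\cdot m_i'$, and applying the other components of $m'$ gives the assertion.

Put $v_j=\varepsilon$ for $j\notin J$. Let $t^*$ agree with $t$ on $J$ and with $t''$ elsewhere.

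For $i\in J$ we have $v_it_i\in L^\omega(G_i,g_i)$, so (4) gives $m_i''v_it_i\in L^\omega(C_i,r)$. Thus $m''vt^*\in\operatorname{Box}_C(r)$.

Let $u^-$ be the part of $u$ outside $J$. Then $x=mu^-t^*$ and

$$f_r\cdot m''v\equiv f\cdot muv\equiv f\cdot mu^-.$$

Hence $C\in\operatorname{Rect}(f,x)$. ∎

*End of the proof of Theorem 7.* For a rectangular component $C$,

$$\{x:C\in\operatorname{Rect}(f,x)\}=\bigcup_{r\in C,\ m'\in M}\{m:f\cdot m\equiv f_r\cdot m'\}\cdot\big((m')^{-1}\operatorname{Box}_C(r)\big).$$

There are finitely many distinct first factors, each recognizable by (E2). There are finitely many distinct second factors, each a product of ω-regular languages. So this set is recognizable.

Recognizable relations are closed under Boolean operations. Therefore

$$R'=\{x:\text{some inclusion-minimal member of }\operatorname{Rect}(f,x)\text{ has value }1\}$$

is recognizable. For ultimately periodic $x$, the set $\operatorname{Rect}(f,x)$ is nonempty by Lemma 9, and all its minimal members have value $f(x)$ by Lemma 10. So $R'$ and $f$ agree on ultimately periodic tuples.

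Suppose they disagree on some $x$. Choose Büchi automata whose product of languages contains $x$ and lies inside $R'$ or inside its complement. Fix accepting runs on the words $x_i$, and advance each run together with the corresponding head of $\mathcal A$.

Choose two late times at which all these automata are in the same states. We may require that, between these times, $\mathcal A$ visits exactly its infinitely recurring states and every Büchi automaton that moves infinitely often visits an accepting state. Repeat this segment forever. Complete each remaining tape by an ultimately periodic word accepted from the current state of its Büchi automaton.

This gives an ultimately periodic disagreement, a contradiction. Hence $f=R'$. ∎

### Proof of Theorem A

For a test set $T$, introduce markers $\#_t$ and define a relation on finite words:

$$R_T=\{(u_i\#_{t_i})_i:\ t_i\in T_i,\ f((u_it_i^\omega)_i)=1\}.$$

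For marker-free $m$, the residual $m^{-1}R_T$ determines, and is determined by, the $\equiv_T$-class of $f\cdot m$. Every other nonempty residual arises from one of these by reading at most one marker per tape. By (E2),

$$\equiv_T\text{ has finite index}\iff R_T\text{ is recognizable}.\tag{8}$$

A deterministic automaton for $R_T$ simulates $\mathcal A$. After reading $\#_t$ on a tape, it supplies $t^\omega$ from its finite control. Maximal sequences of steps that read no actual input are precomputed. If such a sequence is infinite, it is ultimately periodic and determines acceptance. The automaton then only checks the format of the remaining input. For fixed $k$, this construction is polynomial in $\mathcal A$ and $T$.

The algorithm checks consistency by Lemma 4, computes $T=T(\mathcal A)$, and tests $R_T$ by Theorem C. It is correct by Theorem 7 and (8). All steps are effective uniformly in $k$, and polynomial for fixed $k$.

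In the positive case, compute the finite quotient by $\equiv_T$ through breadth-first search, comparing residuals of $R_T$ by (E3). Rectangularity is decidable from (3). So the relation $R'$ above can be constructed. ∎

## 6. Synchronicity

As in the finite-word algorithm of [BG], we group tapes whose heads remain at bounded distance. The step needed for infinite words is the next lemma.

**Lemma 11.** Let $f$ be synchronous and suppose $f\cdot\ell=f$, where the lengths $d_i=|\ell_i|$ are pairwise distinct. Then $f$ is recognizable.

*Proof.* Let $\mathcal D$ be a deterministic parity automaton for $f$ over $\prod_i\Sigma_i$. Let $\mathcal A$ simulate it by reading the tapes in rounds. We verify the conditions of Theorem 7.

*Every $\equiv_T$ has finite index.* By (8) and (E1), it suffices to bound, for each tape $i$, the number of words that can be pairwise distinguished as $i$-th components of $T$-tuples.

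Write any finite family of such words in the form $ut^\omega$, with a common prefix length $|u|=s$ and with $t$ a rotation of a word in $T_i$. A *background* chooses, for each $j\ne i$, a rotation $t_j$ of a nonempty word in $T_j\cup\{\ell_j\}$.

The *type* of $ut^\omega$ consists of $t$ and one state transformation of $\mathcal D$ for each background. This is the transformation induced by $u$ together with the length-$s$ prefixes of the $t_j^\omega$. The number of types is bounded independently of $s$.

Let $x$ be a $T$-tuple with $x_i=ut^\omega$. In $\ell^rx$, the word $u$ occupies positions $[rd_i,rd_i+s)$. For large $r$, each tape with $d_j>d_i$ shows a factor of $\ell_j^r$ at these positions. Each tape with $d_j<d_i$ shows a factor of its periodic tail. So the other tapes show a background.

Since $f(x)=f(\ell^rx)$, words of the family with the same type are interchangeable. This gives the bound.

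*Consistency.* Call a tuple of finite words *balanced* if its components have equal length. Every component $C$ of $\mathcal A$ reads all tapes and contains a state $p$ at the start of a round. Thus $f_p=f\cdot m$ for a balanced $m$. Let $B$ be a bottom set of $P_C$ reachable from the diagonal. We must show that $\operatorname{val}(B)=\operatorname{val}(C)$.

Let $\Gamma$ be the monoid of balanced tuples $\gamma$ such that each $\gamma_i$ labels a loop at $p$ in $C_i$. Any tuple of finite paths from $p$ extends to loops with label in $\Gamma$, by closing the paths and taking powers.

Let $Z$ be the set of round-start states $q$ with $(q;p,\dots,p)\in B$. It is closed under reading elements of $\Gamma$, and some $u\in\Gamma$ leads from $p$ into $Z$. From each state of $Z$, some element of $\Gamma$ makes the run visit the largest priority of $B$. Treating the starting states one after another, we obtain a single nonempty $\beta\in\Gamma$ that does so from all of $Z$. Hence

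$$f_p(u^Ny')=\operatorname{val}(B)\qquad\text{for all }N\ge1,\ y'\in(\Gamma\beta)^\omega.\tag{9}$$

Let $\eta$ be the morphism on balanced tuples that records, for each starting state of $\mathcal D$, the state reached and the largest priority seen. Choose a nonempty $e\in\Gamma$ whose image is an idempotent in the minimal ideal of $\eta(\Gamma)$. Let $\kappa$ label a loop at $p$ in $C$ that visits all of $C$.

Taking powers, assume that $e,\beta,\kappa$ all have length $L$ on each tape. For each $i$, choose a loop at $p$ in $C$ whose label $\lambda^{(i)}$ has $i$-th component $e_i$. This label also has length $L$ on each tape.

Put $D=\max_id_i$. Let $y$ be periodic, with a period of $D+2$ blocks of length $L$, numbered from $0$. Block $D-d_i$ is $\lambda^{(i)}$, and all other blocks are $\kappa$. This is well defined because the $d_i$ are distinct, and $f_p(y)=\operatorname{val}(C)$.

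Define $\gamma\in\Gamma$ by $\gamma_i=\kappa_i^{d_i}\beta_i\kappa_i^{D-d_i}$. By (E5), some positive power $e'$ of $e\gamma e$ satisfies $\eta(e')=\eta(e)$. Obtain $y'$ from $y$ by replacing, on each tape $i$, block $D-d_i$ of every period by $e_i'$.

The new periods have equal length on all tapes. On tape $i$, the word $\beta_i$ occupies block $(D-d_i)+1+d_i=D+1$ of each new period. Thus $y'\in(\Gamma\beta)^\omega$.

Choose $T$ such that $y$ and $y'$ are $T$-tuples. Since $\equiv_T$ has finite index, Lemma 1, applied to a loop realizing each $u_i$, gives $N\ge1$ with $f_p\cdot u^N\equiv_Tf_p$.

In $\ell^Lmu^Ny$, the prefix $\ell^L$ delays tape $i$ by $d_i$ blocks. The blocks that we replaced are therefore aligned, forming occurrences of $e$. Replacing these occurrences by $e'$ preserves acceptance by $\mathcal D$. Using (9), we conclude that

$$\operatorname{val}(C)=f_p(u^Ny)=f(\ell^Lmu^Ny)=f(\ell^Lmu^Ny')=f_p(u^Ny')=\operatorname{val}(B).\qquad∎$$

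Return to an arbitrary automaton $\mathcal A$. For a partition $\Pi$ of the tapes, call a relation *$\Pi$-recognizable* if it becomes recognizable when each part of $\Pi$ is merged into one tape over the product alphabet. Such relations are synchronous, and their residuals are again $\Pi$-recognizable.

For a state $q$, define $\Pi_q$ by putting tapes $i,j$ in the same part if every cycle from which $q$ is reachable reads equally many letters from them. This partition is computable in polynomial time by searching for cycles of positive or negative weight. Along a path, it can only become finer.

**Lemma 12.** If $f$ is synchronous, then every $f_q$ is $\Pi_q$-recognizable.

*Proof.* Let $\ell$ label a cycle at a state $p$ from which $q$ is reachable. Group the tapes according to $|\ell_i|$, obtaining a partition $\Pi_\ell$. Apply Lemma 11 to the synchronous relation $f_p$ with these parts merged. It shows that $f_p$, and hence $f_q$, is $\Pi_\ell$-recognizable.

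The partition $\Pi_q$ is the common refinement of the $\Pi_\ell$. We pass to it by an argument of [CKL]. Call a tape set $I$ *separable* if fixing the words on $I$ yields finitely many sections of $f_q$. Equivalently, fixing the words outside $I$ yields finitely many sections.

If $I$ and $I'$ are separable, so is $I\cap I'$. To see this, write the arguments as $(a,b,c,d)$, indexed by $I\cap I'$, $I\setminus I'$, $I'\setminus I$ and the remaining tapes. First replace $(c,d)$ by one of finitely many representatives $(c_0,d_0)$. Then replace $(b,d_0)$ by one of finitely many representatives. Neither step changes the resulting function of $a$, so there are finitely many such functions.

Thus every part of $\Pi_q$ is separable, and (E1) applies. ∎

### Proof of Theorem B

Process the states in decreasing order of the number of parts of $\Pi_q$. For each state, we test whether $f_q$ is $\Pi_q$-recognizable and, if so, compute a representation.

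To do this, construct a deterministic automaton for $f_q$ whose tapes are the parts of $\Pi_q$. It simulates $\mathcal A$ from $q$, with a buffer for each original tape. When it needs a letter from an empty buffer, it reads one letter from the corresponding merged tape and distributes the components to the buffers.

As long as the simulation stays in states with partition $\Pi_q$, every cycle reads equally many letters from tapes in the same part. The buffer lengths are therefore bounded by the number of states of $\mathcal A$.

Suppose the simulation reaches a state $r$ with a strictly finer partition, with buffer contents $b\in M$. A representation of $f_r$ is already known. The new automaton continues with a deterministic parity automaton for the synchronous relation $f_r\cdot b$.

Apply Theorem A to this automaton. If any test fails, $f$ is not synchronous by Lemma 12. If all tests succeed, $f$ is $\Pi_{q_0}$-recognizable and hence synchronous.

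For $k=2$, a test for a one-part partition concerns a one-tape automaton and always succeeds. So $f$ is synchronous if and only if $f_q$ is recognizable for every $q$ whose partition has two parts. This requires no representations and takes polynomial time by Theorem A. ∎

The exponents in Theorems A and C depend on $k$. Whether synchronicity is also decidable in polynomial time for fixed $k\ge3$ is left open.
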